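\documentclass[aip,cha,reprint,secnumarabic,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact Coherent Structures and Tile Selection in a Model of Excitable Tissue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multi-spiral states of excitable media resemble mosaics of single spirals, and it has been proposed that exact coherent structures on large domains could be assembled from such tiles. This paper proves the decomposition, and determines which tilings can occur, for an excitable phase model with any number of anchored spirals of either chirality on a large smooth domain of arbitrary shape. The exact periodic solution is exponentially close to an isolated spiral on the part of each tile that is visible from its core. The tiling solves a min-plus eigenvalue problem, which forces all tiles to have the same inradius about their cores, however irregularly the cores are placed. We find the sharp exponential rate of the frequency shift. We also construct states that recur with exponentially small error and yet lie far from any periodic orbit with the same spirals.
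\end{abstract}

\maketitle

\begin{quotation}
A spiral wave is almost insensitive to distant events. Spirals in a large piece of tissue therefore rotate nearly independently, each in its own territory, and it may seem that territories of any size can be joined into a periodic pattern. Exact periodicity is more demanding. The tiny frequency corrections caused by wave collisions must agree for all the spirals. We show, in a model simple enough for complete proofs, that this requirement fixes the territories. The most crowded spirals set the rhythm, and every other spiral is squeezed until it is equally crowded.
\end{quotation}

\section{Introduction}

Fibrillation of the heart involves many interacting spiral waves. One way to organize such dynamics, which has proved useful for fluid turbulence, is to find exact nonchaotic solutions of the governing equations. These are known as exact coherent structures (ECS).

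Byrne, Marcotte, and Grigoriev~\cite{BMG} searched for multi-spiral ECS in the Karma model of cardiac tissue. Their Newton iterations stagnated at small but nonzero residuals, which they attributed to the weak coupling between spirals. Building on the description of spiral domains by Bohr \textit{et al.}~\cite{Bohr}, they proposed to divide a large domain into single-spiral tiles with no-flux edges and to assemble a global solution from the pieces. They did not carry out the assembly or determine which tilings admit it.

Later work has clarified several parts of this picture. Marcotte and Grigoriev~\cite{MG} found numerically that the effect of a boundary on a spiral decays exponentially with distance. Sandstede and Scheel~\cite{SS} proved, under spectral hypotheses, that a single spiral persists on a large disk with an exponentially small change of frequency. De Coster \textit{et al.}~\cite{DC} derived formal laws of motion from integrals over tile boundaries. For nearly regular arrangements they discussed an equilibrium with the boundaries midway between the cores. Zhigunov and Page~\cite{ZP} assembled ECS from tiles numerically in Kolmogorov flow. None of these studies proves a tile decomposition for an exact multi-spiral solution, or identifies the tiling for an irregular arrangement of cores.

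Here we do both for anchored spirals in an excitable phase model. The tiles turn out to obey a simple selection rule, and the cores generally do not divide the domain at midpoints. The rule also gives a rigorous mechanism for misleading near-recurrences. Our model has a comparison principle, which the Karma model lacks, and its periodic orbits are stable. The results thus concern the construction of ECS from tiles, and not their embedding in a chaotic set.

Several ingredients are borrowed. Existence, uniqueness, and stability of a spiral in a related scalar model on a bounded domain are due to Ogiwara and Nakamura~\cite{ON}, and Li and Scheel~\cite{LS} treated anchored spirals in curvature flow. We include the existence statements that we need because we require uniform estimates. We use the sliding method~\cite{BN} and perturbed test functions~\cite{Evans}. The selection mechanism has linear analogues in tunneling between identical wells~\cite{JMS} and in the max-plus asymptotics of Perron eigenvectors~\cite{ABG}.

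Section~\ref{sec:model} introduces the model and states the results. Periodic solutions are constructed in Section~\ref{sec:ecs}, and plane and spiral waves are analyzed in Section~\ref{sec:waves}. Section~\ref{sec:local} relates the frequency to the size of a single tile. The global tiling is determined in Section~\ref{sec:global}, and Section~\ref{sec:concl} contains our conclusions.

\section{The Phase Model}
\label{sec:model}

We describe a cell by an angle $\phi$ that advances by $2\pi$ during one excitation and satisfies
\begin{equation}\label{eq:model}
\partial_t\phi=\nabla^2\phi+b|\nabla\phi|^2+g(\phi).
\end{equation}
Here $b>0$, and $g$ is smooth and $2\pi$-periodic, with positive mean $\bar g$ and at least one zero. For instance, $g=\nu-\cos\phi$ with $0<\nu<1$ has a stable rest state and an excitation threshold. Equation~\eqref{eq:model} is an excitable ring model of the Ermentrout--Rinzel type~\cite{ER} with the gradient term of phase dynamics~\cite{Kur}. Section~\ref{sec:two} connects it to a two-component reaction-diffusion system.

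Let $\Omega\subset\mathbb R^2$ be bounded, connected, open, and smooth. Fix distinct cores $x_1,\dots,x_N\in\Omega$, chiralities $\sigma_j=\pm1$, and an obstacle radius $a>0$. The tissue $D_R$ is the dilated domain $R\Omega$ with the disks of radius $a$ about the points $Rx_j$ removed. We impose $\partial_n\phi=0$ on all walls, where $n$ is the outward normal. The winding numbers are prescribed by requiring that
\[
\phi-\sum_j\sigma_j\arg(x-Rx_j)
\]
be single-valued. When estimating the size of $\phi$ we take the arguments in $[0,2\pi)$. A solution is \emph{periodic} with frequency $\omega>0$ if $\phi(x,t+2\pi/\omega)=\phi(x,t)+2\pi$. We then use the time variable $s=\omega t$.

\subsection{Main Results}

Let $d(x,y)$ be the length of a shortest path in $\overline\Omega$. Define $d_{jl}=d(x_j,x_l)$ for $j\ne l$, and
\[
d_{jj}=2\,{\rm dist}(x_j,\partial\Omega),\qquad
\rho_*=\tfrac12\min_{j,l}d_{jl}.
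\]
Given offsets $q_1,\dots,q_N$, set
\begin{equation}\label{eq:u}
u(x)=\min_j\,[q_j+d(x,x_j)].
\end{equation}
The \emph{tile} $\Omega_j$ consists of the points of $\Omega$ where $j$ is the only minimizer. Its \emph{visible part} consists of those points whose straight segment to $x_j$ lies in $\Omega$.

\begin{theorem}\label{th:main}
There are constants $\omega_*,k_*,\gamma>0$ and mirror-image spiral waves $\theta^\pm$ on $|x|\ge a$, depending only on $a,b,g$, with the following properties. For large $R$ there is a periodic solution $\phi_R$ on $D_R$, unique up to a time shift.

(a) Its frequency satisfies
\[
\omega_R-\omega_*=e^{-(\gamma\rho_*+o(1))R},\qquad R\to\infty .
\]

(b) Every sequence $R\to\infty$ has a subsequence along which $\phi_R(Rx,s)/R$ converges uniformly, up to additive constants, to $-k_*u(x)$. The offsets satisfy
\begin{equation}\label{eq:trop}
\min_l\,(d_{jl}+q_l)=q_j+2\rho_*,\qquad j=1,\dots,N.
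\end{equation}
The largest disk about $x_j$ contained in $\Omega_j$ has radius $\rho_*$ for every $j$.

(c) Along this subsequence there are shifts $s_j=s_j(R)$ with the following property. For each compact subset $K$ of the visible part of $\Omega_j$ there is $c>0$ such that, for large $R$,
\[
|\phi_R(x,s)-\theta^{\sigma_j}(x-Rx_j,s+s_j)|\le e^{-cR}
\]
for all $x\in D_R\cap RK$ and all $s$.
\end{theorem}

If $\Omega$ is convex, the tiles are entirely visible and cover $\Omega$ up to arcs of hyperbolas and lines. For generic cores, Eq.~\eqref{eq:trop} determines the tiles explicitly and no subsequence is needed (Section~\ref{sec:explicit}).

\begin{theorem}\label{th:false}
Let $N\ge2$ and $0<\beta<\gamma\rho_*$. For large $R$ there are a solution $\phi$ of \eqref{eq:model} on $D_R$ and a time $T$, bounded above and away from zero, such that
\[
\|\phi(\cdot,T)-\phi(\cdot,0)-2\pi\|_\infty\le Ce^{-\beta R}.
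\]
Nevertheless, the difference between $\phi(\cdot,0)$ and any state on the orbit of $\phi_R$ varies over $D_R$ by at least $cR$.
\end{theorem}

Throughout, $c$ and $C$ denote positive constants independent of $R$.

\subsection{Comparison of Solutions}

Call $\psi$ \emph{cyclic} if $\psi(x,s+2\pi)=\psi(x,s)+2\pi$. Its residual
\[
E[\psi]=\omega\psi_s-\nabla^2\psi-b|\nabla\psi|^2-g(\psi)
\]
satisfies
\begin{gather}
E[\psi+v]=E[\psi]-\LL_\psi v-b|\nabla v|^2+O(v^2),\label{eq:expand}\\
\LL_\psi=\nabla^2+2b\nabla\psi\cdot\nabla+g'(\psi)-\omega\partial_s.\nonumber
\end{gather}

Let $\phi$ be a cyclic solution, and let $\psi$ be cyclic with the same winding numbers on a compact region. To \emph{slide $\psi$ from above} is to decrease $\tau$ from $+\infty$ until $\psi(x,s+\tau)$ first touches $\phi$. The derivative test gives $E[\psi]\le0$ at an interior contact, and also at a contact on a wall where $\partial_n\psi=0$. No contact is possible on a wall where $\partial_n\psi>0$. Sliding from below reverses these inequalities.

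We use the strong maximum principle, Hopf's lemma, and the standard parabolic regularity and Harnack estimates~\cite{Lieb}. For time-periodic functions, Harnack's inequality takes the following form. Suppose $w\ge0$ is $2\pi$-periodic in $s$ and solves
\[
\omega w_s-\nabla^2w-B\cdot\nabla w-B_0w=F,
\]
with bounded $B,B_0$, with $c\le\omega\le C$, and with no flux through the walls. Then on a connected region of fixed size, at a fixed distance from any edge that is not a wall,
\begin{equation}\label{eq:harnack}
\sup w\le C(\inf w+\sup|F|),
\end{equation}
where $\sup|F|$ is taken over a fixed neighborhood of the region.

\section{Exact Coherent Structures}
\label{sec:ecs}

\begin{proposition}\label{pr:exist}
For large $R$ there is a periodic solution on $D_R$. It satisfies $c\le\omega\le C$ and $c\le\phi_s\le C$, and each of its derivatives is bounded uniformly in $R$. It is unique up to a time shift, and its orbit attracts every solution with the same winding numbers. On periodic functions with no flux, the kernel of $\LL_\phi$ is spanned by $\phi_s$, and $\phi_s$ is not in the range.
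\end{proposition}

\begin{proof}
We first estimate an arbitrary periodic solution with $g$ replaced by $g_\kappa=\bar g+\kappa(g-\bar g)$, $0\le\kappa\le1$.

\emph{Monotonicity.} Slide $\phi$ against itself from above. A first contact at $\tau>0$ would give $\phi(\cdot,s+\tau)\equiv\phi(\cdot,s)$ by the strong maximum principle, which is impossible for a cyclic function. Hence $\phi_s\ge0$. Since $\LL_\phi\phi_s=0$, in fact $\phi_s>0$.

\emph{Upper bounds.} A correction of $\sum\sigma_j\arg(x-Rx_j)$ near the walls gives a function $\Phi(x)$ with the prescribed windings, $\partial_n\Phi=0$, and uniformly bounded derivatives. Sliding $s+\Phi$ from above gives $\omega\le C$. In the original time variable, a local branch of $Z=e^{b\phi}$ solves
\[
Z_t=\nabla^2Z+b\,g_\kappa(\phi)Z.
\]
Monotonicity and $\omega\le C$ imply $Z(t+1)\le CZ(t)$. The parabolic Harnack inequality therefore bounds the oscillation of $\phi$ on unit space-time cylinders. Parabolic regularity then bounds all its derivatives in $(x,t)$. In particular, $|\nabla\phi|\le K_0$, and no lower bound on $\omega$ has been used.

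\emph{Lower bound on $\omega$.} Take polar coordinates $(r,\alpha)$ about a core, say with $\sigma_j=1$, and put
\[
V(r,\xi)=\min_\alpha\phi(r,\alpha,\xi-\alpha).
\]
Then $V(r,s+\alpha)$ is the minimum of the rotated solutions $\phi(r,\alpha+\alpha',s-\alpha')$. It is therefore $K_0$-Lipschitz in space and satisfies $\omega V_\xi-\nabla^2V\ge g_\kappa(V)$ weakly, up to the obstacle wall. Moreover, $0\le V_\xi\le K_0r$ and $\int_0^{2\pi}V_\xi\,d\xi=2\pi$.

Test this inequality with $\zeta V_\xi$, where $\zeta=(1-r/r_0)_+$. This is justified by mollifying $V$ in $\xi$, which changes $g_\kappa(V)$ by a uniformly small amount. The term $\zeta\nabla V\cdot\nabla V_\xi$ integrates to zero in $\xi$, and we obtain
\[
\omega K_0\!\int_a^{r_0}\!\zeta r^2dr+K_0\!\int_a^{r_0}\!|\zeta'|r\,dr\ge\bar g\!\int_a^{r_0}\!\zeta r\,dr.
\]
The right side grows like $r_0^2$, and the second term on the left like $r_0$. A large fixed $r_0$ gives $\omega\ge c$. Since $\phi_s$ has time average one, \eqref{eq:harnack} now gives $c\le\phi_s\le C$.

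\emph{Continuation.} If $\LL_\phi v=A\phi_s$ with $A$ constant, then $v/\phi_s$ solves a parabolic equation with no zeroth-order term and source $A$. Its extrema show that $A=0$, and then it is constant. The operator $\LL_\phi$ is Fredholm of index zero. Thus the implicit function theorem continues $(\phi,\omega)$ in $\kappa$ once the time origin is fixed. The estimates above make the set of attainable $\kappa$ closed.

At $\kappa=0$ a solution is $\phi=s+\Phi+b^{-1}\log z$, where $z>0$ is the principal Neumann eigenfunction of $e^{-b\Phi}\nabla^2e^{b\Phi}$. Integrating the equation over $D_R$ shows that its frequency is at least $\bar g$. This proves existence for $\kappa=1$.

\emph{Attraction.} Any other solution lies between two time shifts of $\phi$. The optimal upper shift is nonincreasing in time and the optimal lower shift is nondecreasing. Both are constant for a limit of the solution along multiples of the period. The strong maximum principle forces these constants to agree. This proves attraction, and hence uniqueness.
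\end{proof}

\section{Plane and Spiral Waves}
\label{sec:waves}

\subsection{Plane Waves}

A plane wave $U_k(\xi)$, $\xi=s-kx$, is a cyclic increasing solution of
\begin{equation}\label{eq:train}
\omega(k)U'=k^2U''+bk^2U'^2+g(U).
\end{equation}
For each $k>0$, the proof of Proposition~\ref{pr:exist} applies on a circle of length $2\pi/k$ with $\Phi=-kx$. Uniqueness makes the solution a traveling wave. The lower bound on the frequency now comes from the identity $\omega\av{U'^2}=bk^2\av{U'^3}+\bar g$, where brackets denote the average over $\xi$. The implicit function theorem gives smooth dependence on $k$.

Let $\lambda(\mu)$ be the principal eigenvalue defined by
\[
\LL_U\big(e^{\mu x}P_\mu(\xi)\big)=\lambda(\mu)e^{\mu x}P_\mu(\xi),
\]
with $P_\mu>0$ periodic and of mean one. It is simple, so $P_\mu$ is smooth in $\mu$. Also $\lambda(0)=0$ and $P_0=U'$.

\begin{lemma}\label{le:disp}
The map $k\mapsto\omega(k)$ is an increasing bijection of $(0,\infty)$. For each $k$ there is $\gamma(k)>0$ such that $\lambda<0$ on $(0,\gamma(k))$ and $\lambda>0$ on $(\gamma(k),\infty)$. Moreover, $\lambda'(0)<0$.
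\end{lemma}

\begin{proof}
Put $y=U''/U'+bU'$, so that $\av y=b$. The function $f=P_\mu/U'$ satisfies
\begin{equation}\label{eq:eig}
(\mu-k\partial_\xi)^2f-2ky(\mu-k\partial_\xi)f-\omega f'=\lambda f.
\end{equation}
Let $p>0$, $\av p=1$, span the adjoint kernel at $\mu=0$. Differentiate \eqref{eq:eig} in $\mu$, and differentiate \eqref{eq:train} in $k$ and divide by $U'$. Pairing both results with $p$ gives
\[
\omega'(k)=2k\av{py}=-\lambda'(0).
\]

The adjoint equation integrates to $k^2p'-(2k^2y-\omega)p=J$, with $J$ constant. Averaging it gives $J=\omega-k\omega'$. Dividing by $p$ before averaging gives $J=\chi_0(\omega-2bk^2)$, where $\chi_0=1/\av{1/p}\in(0,1]$. Hence
\[
k\omega'(k)=(1-\chi_0)\omega+2\chi_0bk^2>0.
\]

The geometric mean of two positive eigenfunctions is a supersolution for the mean eigenvalue, so $\lambda$ is convex. Evaluating \eqref{eq:eig} at a minimum of $f$ gives $\lambda\ge\mu^2-C|\mu|$. The claims about $\lambda$ follow.

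Sliding $s-kx$ from below gives $\omega(k)\ge bk^2+\min g$, so $\omega(k)\to\infty$ as $k\to\infty$. Finally, fix $\omega>0$. Since $g$ has a zero, there is a smooth periodic $G>\max(g,0)$ with $\int_0^{2\pi}d\phi/G=2\pi/\omega$. The solution of $\omega U_0'=G(U_0)$ is cyclic and obeys
\begin{equation}\label{eq:flat}
\omega U_0'>g(U_0).
\end{equation}
For small $k$, $U_0(s-kx)$ has positive residual at all frequencies at least $\omega$. Sliding it from above gives $\omega(k)<\omega$.
\end{proof}

\subsection{The Large-Scale Limit}

\begin{lemma}\label{le:eik}
Consider periodic solutions with uniformly bounded gradients and frequencies tending to $\omega(k)$. Suppose that $\phi(Rx,s)/R\to-ku(x)$ locally uniformly, up to constants. Then $|\nabla u|=1$ almost everywhere. For the solutions $\phi_R$ on $D_R$, the limit has the form \eqref{eq:u} with $q_j=u(x_j)$.
\end{lemma}

\begin{proof}
Let $v$ be smooth, and let $u-v$ have a strict local minimum at a point $x_0$ other than a core. Suppose $k'=k|\nabla v(x_0)|<k$. If $x_0$ is on the wall, suppose also that $\partial_nv(x_0)<0$. Consider
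\[
\psi=U_{k'}\big(s-kRv(x/R)\big),
\]
using \eqref{eq:flat} when $k'=0$. For large $R$, on a small dilated neighborhood of $x_0$, we have $E[\psi]>0$, and $\partial_n\psi>0$ on the wall. Slide $\psi$ from above. Since $U_{k'}(\xi)-\xi$ is bounded, the rescaled contact points tend to $x_0$. This is a contradiction.

Sliding from below similarly excludes an interior maximum of $u-v$ with $|\nabla v|>1$. Adding a quartic term to $v$ removes the requirement of strictness. Thus $|\nabla u|=1$ wherever $u$ is differentiable.

On $\Omega$ it follows that $u\le\bar u$, where $\bar u=\min_j[q_j+d(\cdot,x_j)]$, with equality at the cores. We can approximate $\bar u$ uniformly by smooth $v$ with $|\nabla v|<1$ and $\partial_nv<0$. To do so, let $z$ be the distance to the wall. Compose a mollification of $\bar u$ with the map $z\mapsto f(z)$ in normal coordinates, where $f(0)>0$, $f'(0)=0$, $0\le f'\le1$, and $f(z)=z$ outside a thin collar. The Lipschitz constant of this map tends to one as the collar shrinks. Multiply by a constant slightly below one, and add a small function with negative normal derivative.

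If $u<\bar u$ somewhere, then $u-v$ has its minimum away from the cores for a good enough approximation. This was excluded above.
\end{proof}

\subsection{Isolated Spirals}

The next lemma converts weak information on large scales into a usable boundary condition. Let $\theta$ and $\phi$ be cyclic, with $c\le\theta_s\le C$. Define their relative time shift $h$ by
\[
\phi(x,s)=\theta(x,s+h(x,s)).
\]
Let $Q(x)$ be continuous with compact sublevel sets. Let $Y=e^{\mu Q}P$, where $\mu>0$, $P$ is periodic in $s$, and $c\le P\le C$. For a fixed small $\eta>0$, consider
\begin{equation}\label{eq:barrier}
\psi^\pm=\theta\pm\epsilon Y,\qquad\epsilon=\eta e^{-\mu L},
\end{equation}
on $\{Q\le L\}$. We always slide $\psi^+$ from above and $\psi^-$ from below. Let $M(L)$ and $m(L)$ be the maximum and minimum of $h$ on this set.

\begin{lemma}\label{le:edge}
There are $\ell,c_0>0$, independent of $L$, with the following property. A contact of $\psi^+$ on $Q=L$ implies $M(L)-M(L-\ell)\ge c_0$. A contact of $\psi^-$ there implies $m(L-\ell)-m(L)\ge c_0$.
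\end{lemma}

\begin{proof}
If $\psi^+$ first touches at the shift $\tau$, then $h\le\tau+C\eta e^{\mu(Q-L)}$ everywhere. At a contact on $Q=L$ we have $h\ge\tau+c\eta$. Choose $\ell$ with $Ce^{-\mu\ell}\le c/2$. The other case is symmetric.
\end{proof}

Consequently, if $M-m$ grows by $o(\Lambda)$ over an interval of length $\Lambda\to\infty$, some $L$ in that interval has no contact on $Q=L$ for either barrier. For $\psi^-$ alone it suffices that $m$ changes by $o(\Lambda)$.

\begin{proposition}\label{pr:spiral}
On $r\ge a$ there is a rotating solution $\theta(r,s+\alpha)$ with no flux at $r=a$, frequency $\omega_*=\omega(k_*)>0$, bounded derivatives, and $\theta_s\ge c$. It satisfies $\theta-s=-k_*r+o(r)$. With $U=U_{k_*}$, its local phase $\xi=U^{-1}(\theta)$ satisfies
\begin{equation}\label{eq:far}
\xi_s\to1,\qquad\nabla\xi+k_*e_r\to0,\qquad\nabla\nabla\xi\to0
\end{equation}
uniformly as $r\to\infty$.
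\end{proposition}

\begin{proof}
Apply Proposition~\ref{pr:exist} to a disk of radius $R$ with one central obstacle. By uniqueness the solution rotates rigidly. Let $\theta$ be a local limit along a sequence $R\to\infty$.

For $k'=k_*/2$, the function $U_{k'}(s+\alpha+k'r)$ has positive residual for $r\ge r_0$ and large $R$. Its normal derivative on the outer wall is positive. When it is slid from above on $r_1\le r\le R$, the contact must therefore be at $r=r_1$. In the limit,
\begin{equation}\label{eq:oneside}
\theta|_{r_2}-\theta|_{r_1}\le k'(r_2-r_1)+C,\qquad r_0\le r_1\le r_2.
\end{equation}
Any large-scale limit of $\theta$ is radial, with $|u'|=1$ by Lemma~\ref{le:eik} and $u'\ge-1/2$ by \eqref{eq:oneside}. Thus $u'=1$, which proves the stated growth.

Now let $W$ be a local limit of $\theta$, modulo $2\pi$, about points with $r\to\infty$. Since $\theta_\alpha=\theta_s$ is bounded, $W$ depends only on $s$ and the radial coordinate $x\in\mathbb R$. It inherits \eqref{eq:oneside}, so the same argument gives $W=U(s-k_*x+h)$ with $h=o(x)$ as $x\to+\infty$.

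Use \eqref{eq:barrier} about the plane wave on $x_0\le x\le L$, with $Q=x$, $P=P_\mu$, and $0<\mu<\gamma(k_*)$. By \eqref{eq:expand}, $\pm E[\psi^\pm]>0$ for small $\eta$. By Lemma~\ref{le:edge}, there are arbitrarily large $L$ for which both contacts are at $x_0$. Letting $L\to\infty$ shows that $\max_sh$ is nonincreasing in $x$ and $\min_sh$ is nondecreasing.

These two functions differ by at most $2\pi$, because $s+h$ is increasing and cyclic. They therefore have finite limits as $x\to-\infty$. A limit of translates of $W$ in that direction touches a plane wave from below, and so equals it. The two limits thus agree, and $h$ is constant. Every $W$ is a plane wave, which proves \eqref{eq:far}.
\end{proof}

We set $\theta^+=\theta$, let $\theta^-$ be its mirror image, and put $\gamma=\gamma(k_*)$. From now on $\lambda$ and $P_\mu$ refer to $k=k_*$.

\section{Multi-Spiral Solutions Near a Core}
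\label{sec:local}

Take any sequence $R\to\infty$. By Proposition~\ref{pr:exist} and Lemma~\ref{le:eik}, along a subsequence $\omega_R\to\omega(k)$ and $\phi_R(Rx,s)/R\to-ku$ up to constants, with $u$ as in \eqref{eq:u}. Write $\delta=\omega_R-\omega_*$.

Let $\rho_j\ge0$ be the largest radius such that the open disk $B(x_j,\rho_j)$ lies in $\Omega$, contains no other core, and has $u=q_j+|x-x_j|$ throughout. A core with the smallest offset has $\rho_j>0$. When considering core $j$, we write $\theta$ for $\theta^{\sigma_j}$ centered at $Rx_j$, and $r$ for the distance to that point.

First, $k=k_*$. Indeed, on a small dilated disk about a core with $\rho_j>0$ we have $h=\text{const}-(k-k_*)r+o(R)$. If $k>k_*$, sliding $\theta$ from above gives a contact away from the edge of the disk, although $E[\theta]=\delta\theta_s>0$. If $k<k_*$, slide from below. Hence $\delta\to0$.

\subsection{Screening of a Core}

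Let $Q\ge0$ be smooth, constant near the obstacle, and positive and homogeneous of degree one for large $r$. In \eqref{eq:barrier} take
\[
Y=e^{\mu Q}P_{\mu\partial_rQ}(\xi).
\]
Then $\partial_nY=0$ on the obstacle. By \eqref{eq:far}, with $\LL_\theta$ evaluated at the frequency $\omega_*$,
\begin{equation}\label{eq:symbol}
\LL_\theta Y/Y=\lambda(\mu\partial_rQ)+\mu^2r^{-2}(\partial_\alpha Q)^2+o(1)
\end{equation}
as $r\to\infty$. Call $\mu$ \emph{admissible} if the limit is negative in every direction. All small $\mu>0$ are admissible, since $\lambda'(0)<0$. If $Q=r$ for large $r$, every $\mu\in(0,\gamma)$ is admissible.

For admissible $\mu$ and small $\eta$, we have $c\le\psi^\pm_s\le C$. Equations~\eqref{eq:expand} and \eqref{eq:symbol} give, at the frequency $\omega_R$,
\begin{equation}\label{eq:key}
\pm E[\psi^\pm]\ge\pm\delta\,\psi^\pm_s+\epsilon(cY-C)
\end{equation}
on $\{Q\le L\}$. On regions of fixed size, $E[\psi^\pm]=O(|\delta|+\epsilon)$.

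\begin{lemma}\label{le:upper}
Suppose the set $\{Q\le L_1R\}$, scaled back by $R$, lies in $\Omega$ and contains no other core, and that $u=q_j+|x-x_j|$ on it. Let $0<L_0<L_1$ and let $\mu$ be admissible. Then $|\delta|\le Ce^{-\mu L_0R}$. For some shift $s_j$,
\[
|\phi_R-\theta(\cdot,s+s_j)|\le Ce^{\mu(Q-L_0R)}\quad\text{on }\{Q\le L_0R\}.
\]
\end{lemma}

\begin{proof}
Here $M-m=o(R)$. By Lemma~\ref{le:edge}, we can choose $L\in[L_0R,L_1R]$ so that neither contact is on $Q=L$. At the contacts, $\pm E[\psi^\pm]\le0$. Equation~\eqref{eq:key} first gives $|\delta|\le C\epsilon$. It then gives $Y\le C$ at both contacts, so they lie within a fixed distance of the core.

The difference between $\phi_R$ and either shifted barrier has one sign and vanishes at the contact. It solves a linear equation with bounded coefficients, whose source is $O(\epsilon)$ on regions of fixed size. By \eqref{eq:harnack} it is $O(\epsilon)$ on such regions. The two shifts therefore differ by $O(\epsilon)$. Since $\phi_R$ lies between the barriers, it is within $C\epsilon Y$ of a shifted spiral.
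\end{proof}

Taking $Q=r$ for large $r$, and letting $\mu\to\gamma$ and $L_0\to\rho_j$, we obtain
\begin{equation}\label{eq:upper}
|\delta|\le e^{-(\gamma\rho_j-o(1))R}.
\end{equation}

\subsection{Influence of the Nearest Collision}

The matching lower bound expresses the fact that the nearest shock or wall does speed up the core. We follow its influence inward along a strip.

\begin{lemma}\label{le:lower}
If the closed disk of radius $\rho_j\ge0$ about $x_j$ contains no other core, then
\[
\delta\ge e^{-(\gamma\rho_j+o(1))R}.
\]
\end{lemma}

\begin{proof}
\emph{Geometry.} Fix a small $\varsigma>0$, so that $B(x_j,\rho_j+3\varsigma)$ contains no other core. We choose a point $y$ at a distance $\rho'\le\rho_j+\varsigma$ from $x_j$, as follows.

(i) If $\rho_j<{\rm dist}(x_j,\partial\Omega)$, take $\varsigma$ so small that this disk lies in $\Omega$. By maximality of $\rho_j$, we can choose $y$ with $u(y)<q_j+\rho'$.

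(ii) Otherwise let $y$ be a nearest point of $\partial\Omega$. For small $\varsigma$ we have $(x-x_j)\cdot n\ge c$ on the part of $\partial\Omega$ in the disk. The part of $\Omega$ in the disk is then star-shaped about $x_j$.

In both cases $u\le q_j+|x-x_j|$ on that part of $\Omega$. Choose $0<\mu<\gamma<\mu'$ with
\begin{equation}\label{eq:rates}
\mu'(\rho_j+\varsigma)<\mu(\rho_j+2\varsigma).
\end{equation}

\emph{A lower barrier.} Use $\psi^-$ with $Q=r$ for large $r$. The inequality for $u$, with equality at $x_j$, shows that $m(L)$ changes by $o(R)$. Hence there is $L$ between $(\rho_j+2\varsigma)R$ and $(\rho_j+3\varsigma)R$ with no contact on $r=L$. There is none on the outer wall either, because \eqref{eq:far} gives $\partial_n\psi^-\le-c$ there for small $\eta$. Absorb the shift into $\psi^-$, so that $w=\phi_R-\psi^-\ge0$ vanishes at the contact.

Suppose that $\delta\le\epsilon$. By \eqref{eq:key}, $\delta\ge-C\epsilon$ and the contact is within a fixed distance of the core. As before, \eqref{eq:harnack} gives
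\begin{equation}\label{eq:small}
w\le C\epsilon\quad\text{on each region of fixed size about the core}.
\end{equation}
Also, $E[\psi^-]<0$ for $r\ge r_2$, where $r_2$ is a large constant.

\emph{The strip.} Take Cartesian coordinates $(X,z)$ centered at $Rx_j$, with the $X$ axis pointing toward $Ry$. Choose $\kappa>0$ with $2\kappa^2<\lambda(\mu')$. Consider the strip $|z|\le\pi/(2\kappa)$, $X\ge r_2$. It ends at $X=\rho'R$ in case (i) and at the wall in case (ii). On it put
\[
Y_0=e^{\mu'X}P_{\mu'}(\xi),\qquad Y_1=Y_0\cos^2\kappa z.
\]
Both $\delta$ and $\epsilon Y$ tend to zero uniformly on the strip. Together with \eqref{eq:far}, this gives
\[
\frac{\LL_{\psi^-}Y_1}{Y_0}=(\lambda(\mu')-2\kappa^2)\cos^2\kappa z+2\kappa^2\sin^2\kappa z+o(1),
\]
where the error is uniformly small for large $r_2$ and $R$. Fix $r_2$ so that the right side is at least $c>0$.

Let $\psi_1=\psi^-+\epsilon'Y_1$ with $\epsilon'=\eta'e^{-\mu'\rho'R}$. For a small fixed $\eta'$, Eq.~\eqref{eq:expand} gives $E[\psi_1]<0$ on the strip. The function $\psi_1$ is still increasing in $s$, and in case (ii) it still has $\partial_n\psi_1<0$ on the wall.

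Slide $\psi_1$ from below, so that $\psi_1(\cdot,s-\tau)\le\phi_R$ with contact. Suppose $\tau>0$. The contact is not in the interior or on the wall. It is not on the sides, where $Y_1=0$ and $\psi^-(\cdot,s-\tau)<\phi_R$. In case (i) it is not at the far end, where $w\ge cR$. So it is at $X=r_2$. There $w\ge0$ and $\psi^-_s\ge c$ imply $\tau\le C\epsilon'e^{\mu'r_2}$.

Whatever the sign of $\tau$, on the axis at $X=r_3$ we now have
\[
w\ge\epsilon'\big(ce^{\mu'r_3}-Ce^{\mu'r_2}\big)\ge\epsilon'
\]
for a large fixed $r_3$. By \eqref{eq:rates}, $\epsilon'/\epsilon\to\infty$, which contradicts \eqref{eq:small}.

Thus $\delta>\epsilon\ge\eta e^{-\gamma(\rho_j+3\varsigma)R}$ for large $R$. Since $\varsigma$ was arbitrary, the lemma follows.
\end{proof}

\section{Selection of the Tiles}
\label{sec:global}

\subsection{Assembling the Local Estimates}

\begin{proof}[Proof of Theorem~\ref{th:main}]
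Some core has $\rho_j>0$, so \eqref{eq:upper} makes $\delta$ exponentially small. Lemma~\ref{le:lower} then rules out $\rho_l=0$ for every $l$. Thus $u$ is a cone about each core. Cones with different vertices cannot agree on an open set, so no closed disk of radius $\rho_j$ about $x_j$ contains another core.

Both bounds now apply to every core and give
\[
\delta=e^{-(\gamma\rho_j+o(1))R},\qquad j=1,\dots,N.
\]
The left side does not depend on $j$. Hence all $\rho_j$ have a common value $\rho>0$.

For $l\ne j$ and $|x-x_j|<d_{jj}/2$, the triangle inequality gives
\[
q_l+d(x,x_l)\ge q_l+d_{jl}-|x-x_j|,
\]
with equality along a shortest path from $x_j$ to $x_l$. Comparing with $q_j+|x-x_j|$ yields
\begin{equation}\label{eq:rho}
2\rho=2\rho_j=\min_l\,(d_{jl}+q_l-q_j),
\end{equation}
where $l=j$ accounts for the wall. It also shows that $B(x_j,\rho)$ is the largest disk about $x_j$ in $\Omega_j$.

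Adding the inequalities in \eqref{eq:rho} for $(j,l)$ and $(l,j)$ gives $2\rho\le d_{jl}$, so $\rho\le\rho_*$. Conversely, follow a minimizing index from each core until a cycle closes. Summing \eqref{eq:rho} around the cycle expresses $2\rho$ as an average of entries $d_{jl}$, so $\rho\ge\rho_*$. This proves (b). It also proves (a), since the original sequence was arbitrary.

By the triangle inequality, the visible part of $\Omega_j$ is open and star-shaped about $x_j$. It contains no other core. Any compact subset $K$ lies inside a smooth domain, compactly contained in the visible part, whose boundary is a radial graph about $x_j$. Let $Q$ be, for large $r$, the homogeneous function equal to one on this graph. Lemma~\ref{le:upper} with small $\mu$ gives the estimate in (c). The shift can be chosen independently of $K$ by matching the two phases at one point of the obstacle wall.
\end{proof}

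\subsection{The Selected Tiling}
\label{sec:explicit}

Equation~\eqref{eq:trop} is an eigenvalue problem in min-plus algebra. Suppose the smallest $d_{jl}$ is attained by only one unordered pair, as is the case for generic cores. Call its members the \emph{leaders}; there is a single leader if $j=l$. Give each step $j\to l$ the cost $d_{jl}-2\rho_*\ge0$.

By \eqref{eq:trop}, $q_j-q_l$ never exceeds the cost of the step. The leaders therefore have equal offsets, which we set to zero. Following minimizing indices leads to a cycle of zero cost, which consists of leaders. Hence
\begin{equation}\label{eq:path}
q_j=\text{least cost of a path from $j$ to a leader}.
\end{equation}
The tiling is unique, and it is independent of the chiralities, the obstacle radius, and the kinetics.

For example, place three cores at positions $0$, $2$, and $8$ on a line, far from the walls of a convex domain. Then $\rho_*=1$ and $q=(0,0,4)$. The shocks cross the line at $1$ and $7$, whereas the midpoints are $1$ and $5$. The most isolated spiral has its nearest shock just as close as the other two do.

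For $N=1$, Theorem~\ref{th:main}(a) gives the frequency of a spiral on a smooth no-flux tile. It depends on the tile, at exponential order, only through the distance from the core to the edge. The no-flux prescription of Ref.~\cite{BMG} thus gives the correct exponential rate. However, tiles can be joined into a periodic orbit only if these distances agree to leading order.

\subsection{False Recurrences}

\begin{proof}[Proof of Theorem~\ref{th:false}]
Choose $\beta/\gamma<L_0<L_1<\rho_*$ and $\mu<\gamma$ with $\mu L_0>\beta$. The disks $B(x_j,\rho_*)$ are disjoint and lie in $\Omega$. Let $0\le\chi\le1$ be smooth, supported in the first disk, and equal to one on $B(x_1,L_1)$.

Replace $\partial_t\phi$ in \eqref{eq:model} by $[1-e^{-\beta R}\chi(x/R)]\partial_t\phi$. The proof of Proposition~\ref{pr:exist} applies, with the new term switched on together with $\kappa$. It gives a periodic solution $\tilde\phi$ with frequency $\tilde\omega$. Since the change in the equation tends to zero, Lemma~\ref{le:eik} and the argument for $k=k_*$ also apply. Let $\tilde u$ be a large-scale limit, with offsets $\tilde q_j$.

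Near the first core, $\tilde\phi$ solves the original equation with frequency $(1-e^{-\beta R})\tilde\omega$. Sliding $\psi^-$ there requires only $\tilde u\le\tilde q_1+|x-x_1|$, which always holds. Equation~\eqref{eq:key} gives
\[
(1-e^{-\beta R})\tilde\omega-\omega_*\ge-Ce^{-\mu L_0R},
\]
and hence $\tilde\omega-\omega_*\ge ce^{-\beta R}$.

Near the second core the equation is unchanged. If $\tilde u$ were the cone $\tilde q_2+|x-x_2|$ on $B(x_2,L_1)$, Lemma~\ref{le:upper} would contradict the last bound. By contrast, every limit of $\phi_R$ is such a cone there, by Theorem~\ref{th:main}. By compactness, the difference between any states of $\tilde\phi$ and $\phi_R$ varies by at least $cR$.

Finally, $\tilde\phi$ satisfies \eqref{eq:model} with an error $O(e^{-\beta R})$. Let $\phi$ be the true solution with the same initial state, and let $T=2\pi/\tilde\omega$. The maximum principle gives $|\phi-\tilde\phi|\le Ce^{-\beta R}$ on $[0,T]$.
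\end{proof}

\subsection{A Two-Component Medium}
\label{sec:two}

The periodic orbits persist in the resonantly forced Ginzburg--Landau equation~\cite{CE},
\begin{equation}\label{eq:cgl}
A_t=\nabla^2A+\Gamma(1+ib)(1-|A|^2)A+i\nu A+B,
\end{equation}
whose kinetics are excitable for $0<\nu<B\sqrt{1+b^2}$ and large $\Gamma$.

\begin{proposition}
Let $g=\nu-B(\sin\phi+b\cos\phi)$ and fix a large $R$. For all sufficiently large $\Gamma$, Eq.~\eqref{eq:cgl} has a time-periodic no-flux solution on $D_R$. As $\Gamma\to\infty$, its frequency tends to $\omega_R$, and it tends to $e^{i\phi_R}$ uniformly in $(x,s)$.
\end{proposition}

\begin{proof}
Write $A=e^{v+i\phi}$, $\vartheta=\phi-bv$, and $f=i\nu+B/A$. Then
\begin{align*}
(\omega\partial_s-\nabla^2+2\Gamma)v={}&|\nabla v|^2-|\nabla\phi|^2+{\rm Re}f\\
&+\Gamma(1+2v-e^{2v}),\\
(\omega\partial_s-\nabla^2)\vartheta={}&b|\nabla\phi|^2+2\nabla v\cdot\nabla\phi-b|\nabla v|^2\\
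&+{\rm Im}f-b\,{\rm Re}f.
\end{align*}
Let $\mathcal X$ be the space of continuous periodic functions with a continuous spatial gradient. By the Neumann heat semigroup estimates, the inverse of the first operator has norm $O(\Gamma^{-1})$ on continuous functions and $O(\Gamma^{-1/2})$ into $\mathcal X$. So does its $\omega$ derivative, as one sees by rescaling the time variable in the semigroup integral.

For $(\vartheta,\omega)$ near $(\phi_R,\omega_R)$, the first equation is thus a contraction in $\mathcal X$ on the set $\|v\|_\infty\le C/\Gamma$, $\|\nabla v\|_\infty\le C\Gamma^{-1/2}$. Its solution and the derivatives of that solution in $(\vartheta,\omega)$ are $O(\Gamma^{-1/2})$ in $\mathcal X$. In integral form, the second equation is then a $C^1$-small perturbation of \eqref{eq:model}. The nondegeneracy in Proposition~\ref{pr:exist} and the implicit function theorem complete the proof.
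\end{proof}

The conclusions (a)--(c) of Theorem~\ref{th:main} therefore hold for the phase of these solutions if $\Gamma$ grows sufficiently fast with $R$.

\section{Conclusions}
\label{sec:concl}

We have shown that exact multi-spiral solutions of an excitable medium can be decomposed into single spirals on large domains of arbitrary shape, with exponentially small errors inside the visible parts of the tiles. The tiles cannot be chosen freely. The nearest shock or wall raises the frequency of a spiral by an amount of exponential order $e^{-\gamma\rho_jR}$, and periodicity makes all these amounts equal. This gives the equal-inradius rule and the explicit tiling \eqref{eq:path}.

In this model a very small recurrence error does not indicate a nearby periodic orbit. Theorem~\ref{th:false} exhibits such errors for states that differ from the exact solution by a number of wave fronts proportional to the size of the domain. This mechanism is consistent with the stagnation reported in Ref.~\cite{BMG}. It suggests that initial guesses should be built from the selected tiling.

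The proofs rely on anchored cores and on the comparison principle. They do not cover the Karma model, drifting spirals, or alternans, and they do not establish a pointwise no-flux condition on the shocks. We expect the same selection rule in other media where identical pinned spirals accelerate monotonically as a shock approaches, but this remains a conjecture. If the frequency shift oscillates with distance, other tilings may become possible.

\end{document}
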